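# The Feng–Xiang difference sets by completing the square

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng and Xiang gave two cyclotomic constructions of skew Hadamard difference sets, using the evaluation of index 2 Gauss sums. Later proofs use the Davenport–Hasse product formula. We prove the main construction, in the more general form due to Chen and Feng, by one substitution in the formula for completing the square. The proof uses no multiplicative character except the quadratic one, and it quotes no theorem on character sums beyond additive orthogonality. We also give a short proof of the second construction. There the only substantial result quoted is Dirichlet's class number formula, which translates the hypothesis.

## 1. Statements and earlier proofs

Throughout, $E$ is a finite field of order $q$ and odd characteristic $p$, with absolute trace $\operatorname{Tr}$ and primitive element $\gamma$. Let $n$ be an odd divisor of $q-1$. Call $I\subset\mathbb Z/2n\mathbb Z$ a *transversal* if it contains exactly one of $i$ and $i+n$ for each $i$. Put
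$$D_I=\bigcup_{i\in I}\gamma^i\langle\gamma^{2n}\rangle .$$

A set $D\subset E^*$ of size $(q-1)/2$ is *of Paley type* in the following two cases.

* $q\equiv3\pmod 4$, $D\cap -D=\emptyset$, and $|D\cap(D+c)|=(q-3)/4$ for all $c\ne0$. This is a *skew Hadamard difference set*.
* $q\equiv1\pmod 4$, $D=-D$, and for $c\neq 0$ the number $|D\cap(D+c)|$ is $(q-5)/4$ if $c\in D$ and $(q-1)/4$ otherwise. This is a *Paley type partial difference set*.

**Theorem A.** *If $2$ is congruent to a power of $p$ modulo $n$, then $D_I$ is of Paley type for every transversal $I$.*

This contains the main theorem of Feng and Xiang [FX, Theorem 3.2]. There $n=\ell^m$ for a prime $\ell\equiv7\pmod 8$, the subgroup $\langle p\rangle$ has index 2 in $(\mathbb Z/2n\mathbb Z)^*\cong(\mathbb Z/n\mathbb Z)^*$, and $q=p^{fs}$ with $f=\ell^{m-1}(\ell-1)/2$ and $s$ odd. The unit group is cyclic, so $\langle p\rangle$ is its subgroup of squares. The number $2$ is a square modulo $\ell$, hence modulo $\ell^m$, so Theorem A applies. Since $fs$ is odd, $q\equiv p\pmod 4$, and we obtain both cases of their theorem. (Their condition that $I$ reduce onto $\mathbb Z/n\mathbb Z$ must be read bijectively, as it is in their proof.)

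**Theorem B.** *Let $\ell>3$ be a prime with $\ell\equiv3\pmod 8$, and let $p$ have order $f=(\ell-1)/2$ modulo $\ell$. Suppose that $\ell+1=4p^h$, where $h$ is the class number of $\mathbb Q(\sqrt{-\ell})$. Let $q=p^f$ and $n=\ell$, and suppose that $\operatorname{Tr}(\gamma^{(q-1)/\ell})=-1$. Then $D_I$ is of Paley type for*
$$I=\{0\}\cup\langle p\rangle\cup2\langle p\rangle\subset\mathbb Z/2\ell\mathbb Z .$$

The case $p\equiv 3\pmod 4$ is the second construction, [FX, Theorem 3.6]. The normalisation used there, $1+2\sum_{i\in\langle p\rangle}\gamma^{i(q-1)/\ell}=-1$, is exactly our trace condition.

### Earlier proofs

Feng and Xiang use the Yang–Xia evaluation of index 2 Gauss sums [YX]. For the first construction they also use the Davenport–Hasse lifting theorem. For the second they use Stickelberger's congruence and a computation in six cases.

Theorem A in this generality is essentially due to Chen and Feng [CF]; see also [M2, §2]. The simplest earlier proof I know runs as follows.

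1. Expand the additive character values of $D_I$ in Gauss sums $G(\eta\chi)$, where $\eta$ is the quadratic character and $\chi^n=1$.
2. Apply the Davenport–Hasse product formula $\chi(4)G(\chi)G(\eta\chi)=G(\chi^2)G(\eta)$, which is usually proved with Jacobi sums.
3. Use $G(\chi^2)=G(\chi)\ne0$ and $\chi(4)=1$ to get $G(\eta\chi)=G(\eta)$. The purity of these sums goes back to Evans [E].
4. Sum the expansion by multiplicative orthogonality.

For Theorem B, the most conceptual earlier proof I know is Momihara's [M1]. Using the product formula and results of Schmidt and White [SW], he shows that two-valued Gauss periods yield sets of Paley type. That the periods in Theorem B are two-valued is a separate input, which rests on Stickelberger's theorem. The case $p\equiv 1\pmod 4$ appears in [FMX], together with an extension to order $2\ell^m$ that is not considered here.

### What is new

The theorems are known, and the contribution is their proofs.

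* For Theorem A, all four steps above are replaced by one substitution in the elementary identity (1) below. No Jacobi sums, Gauss sums of higher order or Davenport–Hasse relations occur. I have not found this argument in the literature.
* For Theorem B, the same identity gives Momihara's reduction in a few lines. The periods, including the sign that depends on $\gamma$, are then determined by a variance identity and a divisibility bound, both proved here. No index 2 evaluation is quoted and there is no case analysis.

## 2. Preliminaries

Let $\psi(x)=\exp(2\pi i\operatorname{Tr}(x)/p)$, and let $\eta$ be the quadratic character of $E$, with $\eta(0)=0$. Sums run over $E$ unless otherwise indicated. Put
$$K(x)=\eta(x)\psi(x),\qquad G=\sum_xK(x).$$

**Completing the square.** Each $x$ has $1+\eta(x)$ square roots, so $\sum_y\psi(uy^2)=\eta(u)G$ for $u\ne0$. In particular
$$G\overline G=\sum_{y,z}\psi\bigl((y-z)(y+z)\bigr)=\sum_{s,t}\psi(st)=q.$$
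Since $2vy-uy^2=v^2/u-u(y-v/u)^2$, we get
$$\overline G\,K(v^2/u)=\sum_y\psi(2vy-uy^2)\qquad(u,v\in E^*).\tag{1}$$

**The standard character criterion.** Fix a transversal $I$, and write $D=D_I$ and $H=\langle\gamma^n\rangle$. Let $\varphi$ equal $1$ on $D$, $0$ at $0$, and $-1$ elsewhere. Put $\widehat\varphi(a)=\sum_x\varphi(x)\psi(ax)$.

Multiplication by $\gamma^n$ changes the sign of both $\varphi$ and $\eta$. Hence $\widehat\varphi(0)=0$ and $|D|=(q-1)/2$, and on $E^*$ we have
$$\varphi=\eta\varepsilon,\qquad\text{where }\varepsilon:E^*\to\{\pm1\}\text{ is constant on cosets of }H.$$
Since $-1=(-1)^n\in H$, we also have $\varphi(-x)=\eta(-1)\varphi(x)$.

To show that $D$ is of Paley type, it suffices to prove
$$\widehat\varphi(a)=\pm G\qquad\text{for all }a\neq0.\tag{2}$$
Indeed, for $c\ne0$, condition (2) gives
$$\sum_x\varphi(x)\varphi(x-c)=\frac1q\sum_a|\widehat\varphi(a)|^2\psi(-ac)=-1,$$
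and therefore
$$4\,|D\cap(D+c)|=\sum_{x\ne0,c}\bigl(1+\varphi(x)\bigr)\bigl(1+\varphi(x-c)\bigr)=q-3-\bigl(1+\eta(-1)\bigr)\varphi(c).$$
These are the required intersection numbers.

## 3. Proof of Theorem A

Choose $j\ge 0$ with $p^j\equiv2\pmod n$, and let $\sigma$ be the field automorphism $x\mapsto x^{p^j}$. Then $\psi\circ\sigma=\psi$, and
$$\rho(x):=x^2/\sigma(x)\in H\qquad\text{for all }x\in E^*.$$

For $c,x\in E^*$, put $v=x$ and $u=\sigma(x)/c$ in (1). Since $\psi(2xy)=\psi(2\sigma(x)\sigma(y))$, this gives
$$\overline G\,K(c\rho(x))=\sum_y\psi\Bigl(\sigma(x)\bigl(2\sigma(y)-y^2/c\bigr)\Bigr).$$
The argument of $\psi$ is linear in $\sigma(x)$, so summing over $x\ne0$ gives
$$\overline G\sum_{x\ne0}K(c\rho(x))=q\cdot\#\{y: y^2=2c\,\sigma(y)\}-q=q\cdot\#\{y\ne0:\rho(y)=2c\}.$$

Now fix $a\ne0$, multiply by $\varepsilon(c/a)$, and sum over $c\ne0$. Recall that $\rho$ takes values in $H$ and that $\varepsilon$ is $H$-invariant. On the left, the substitution $c\rho(x)=az$ shows that every $x\ne0$ contributes
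$$\overline G\sum_{z\ne0}\varepsilon(z)K(az)=\overline G\,\eta(a)\,\widehat\varphi(a).$$
On the right, every $y\ne0$ contributes $q\,\varepsilon(1/(2a))$, from the single value $c=\rho(y)/2$. Dividing by $(q-1)\overline G\,\eta(a)$, we obtain
$$\widehat\varphi(a)=\eta(a)\,\varepsilon\!\left(\frac1{2a}\right)G=\pm G.$$
This is (2). ∎

This completes the proof of the main theorem of [FX]. The rest of the paper concerns only their second construction.

## 4. Proof of Theorem B

### 4.1. Two lemmas

Define the Gauss periods $P(u)=\sum_{z\in H}\psi(uz)$. The first lemma is Momihara's construction [M1] and holds for any odd $n$. We prove it by the classical device for evaluating Salié sums [S].

**Lemma 1.** *If there are constants $\alpha,\beta$ with $\varepsilon(x)=\alpha P(1/x)+\beta$ for all $x\neq0$, then (2) holds.*

*Proof.* Since $n$ is odd, $y^2\in H$ if and only if $y\in H$. Orthogonality therefore gives
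$$\sum_{u\ne0}P(u)\psi(-uy^2)=q\,1_H(y)-|H|.$$
For $v\neq 0$, multiply (1) by $P(u)$ and sum over $u\ne0$:
$$\overline G\sum_{u\ne0}P(u)K(v^2/u)=\sum_y\psi(2vy)\bigl(q\,1_H(y)-|H|\bigr)=q\,P(2v).$$
Hence
$$\widehat\varphi(v^2)=\sum_{u\neq0}\bigl(\alpha P(u)+\beta\bigr)K(v^2/u)=\bigl(\alpha P(2v)+\beta\bigr)G=\varepsilon\!\left(\frac1{2v}\right)G=\pm G.$$
Every nonsquare has the form $\gamma^nv^2$, and $\widehat\varphi(\gamma^nv^2)=-\widehat\varphi(v^2)$. ∎

The second lemma is the lower bound in Stickelberger's theorem. I claim no novelty for it, and include a proof for completeness. The binomial expansion used is the one underlying $T$-adic exponential sums [LW].

Write $q=p^f$. Work in $\overline{\mathbb Q}_p$, with the valuation $\nu$ normalised by $\nu(p)=1$. Let $\zeta$ be a primitive $p$th root of unity, so that $\nu(\zeta-1)=1/(p-1)$. Identify $E$ with the residue field of the unramified extension of $\mathbb Q_p$ of degree $f$, and let $\omega(x)$ be the $(q-1)$th root of unity lifting $x\in E^*$. The trace of $\omega(x)$ to $\mathbb Q_p$ is
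$$t(x)=\sum_{i=0}^{f-1}\omega(x)^{p^i}\in\mathbb Z_p,\qquad\text{and}\qquad t(x)\equiv\operatorname{Tr}x\pmod p.$$
For $b\in\mathbb Z$, with braces denoting fractional parts, put
$$g(b)=\sum_{x\ne0}\omega(x)^{-b}\zeta^{\operatorname{Tr}x},\qquad w(b)=\sum_{i=0}^{f-1}\left\{\frac{bp^i}{q-1}\right\}.$$

**Lemma 2.** $\nu(g(b))\ge w(b)$.

*Proof.* The binomial series for $\zeta^{\operatorname{Tr}x}=(1+(\zeta-1))^{t(x)}$ gives
$$g(b)=\sum_{k\ge0}c_k(\zeta-1)^k,\qquad c_k=\sum_{x\ne0}\omega(x)^{-b}\binom{t(x)}k .$$
We have $\nu(c_k)\ge0$, because $t(x)\in\mathbb Z_p$. Also $\binom tk$ is a polynomial of degree $k$ in $t$, and $\sum_{x\neq 0}\omega(x)^d=0$ unless $q-1$ divides $d$. So $c_k\ne0$ forces $b$ to be congruent modulo $q-1$ to a sum of at most $k$ powers of $p$.

The function $w$ has period $q-1$, is subadditive, and satisfies $w(p^j)=1/(p-1)$. Thus $c_k\ne0$ implies $w(b)\le k/(p-1)=\nu((\zeta-1)^k)$. ∎

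### 4.2. The periods

Assume the hypotheses of Theorem B. Put $e=(q-1)/\ell=|H|$, and $P_i=P(\gamma^i)$ for $i\in\mathbb Z/\ell\mathbb Z$. Let $R$ be the group of nonzero squares modulo $\ell$. It is generated by $p$ and contains neither $-1$ nor $2$.

It follows that $I$ is a transversal whose odd elements are exactly those that reduce into $R$. So $\varepsilon(\gamma^i)=-1$ precisely when $i\in R$. Frobenius gives $P_{pi}=P_i$, so $P_i=P_1$ for $i\in R$ and $P_i=P_{-1}$ for $i\in -R$. Put
$$X=P_1-P_0,\qquad Y=P_{-1}-P_0.$$

**It suffices to show that $X=0$ and $Y\ne0$.** In that case $P(1/x)$ equals $P_0$ where $\varepsilon(x)=1$, and equals $P_{-1}\neq P_0$ where $\varepsilon(x)=-1$. Then Lemma 1 applies.

*Integrality.* Since $f>1$, we have $\ell\nmid p-1$, so $\mathbb F_p^*\subset H$. The trace therefore takes all nonzero values equally often on $\gamma^iH$, and
$$P_i=\#\{x\in\gamma^iH:\operatorname{Tr}x=0\}-\#\{x\in\gamma^iH:\operatorname{Tr}x=1\}.$$
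Thus $P_i$ is an integer, and the same integer results if $\psi$ is replaced by $\zeta^{\operatorname{Tr}}$.

*Variance.* We have $\sum_iP_i=-1$. Parseval's identity $\sum_u|P(u)|^2=qe$ gives $\sum_iP_i^2=q-e$. Hence
$$fX^2+fY^2+f^2(X-Y)^2=\sum_{0\le i<j<\ell}(P_i-P_j)^2=\ell(q-e)-1=2fq.\tag{3}$$

*Divisibility.* Represent $R$ by integers in $[1,\ell-1]$, and put $\theta=w(e)=\frac1\ell\sum_{r\in R}r$. This is an integer, because $\sum_{r\in R}r\equiv(q-1)/(p-1)\equiv0\pmod\ell$. Also $w(-e)=f-\theta$.

Dirichlet's class number formula [D, Chapter 6] states that for a prime $\ell\equiv3\pmod4$ with $\ell>3$,
$$h=-\frac1\ell\sum_{r=1}^{\ell-1}\Bigl(\frac r\ell\Bigr)r .$$
In our notation, $h=w(-e)-w(e)=f-2\theta$. In particular $h$ is odd and $w(-e)\ge\theta+1$.

Let $\xi=\omega(\gamma^e)$, a primitive $\ell$th root of unity. By the trace condition on $\gamma$, the following congruences hold in $\mathbb Z_p$:
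$$A:=\sum_{r\in R}\xi^r=t(\gamma^e)\equiv-1,\qquad B:=\sum_{r\in R}\xi^{-r}=-1-A\equiv0\pmod p.$$
Grouping terms by cosets of $H$ gives $g(\mp e)=\sum_iP_i\xi^{\pm i}=\sum_i(P_i-P_0)\xi^{\pm i}$. So Lemma 2 says
$$AX+BY\equiv0\pmod{p^{\theta+1}},\qquad BX+AY\equiv0\pmod{p^{\theta}}.$$
The determinant $A^2-B^2$ is a unit, so $X=p^\theta X'$ and $Y=p^\theta Y'$ with $X',Y'\in\mathbb Z$. The first congruence then gives $p\mid X'$.

*Conclusion.* Divide (3) by $fp^{2\theta}$ and use $\ell+1=4p^h$:
$$X'^2+Y'^2+f(X'-Y')^2=2p^h=f+1.$$
Since $h$ is odd, $p^h$ is not a square, so $X'\ne Y'$. Hence $X'^2+Y'^2\le1$. As $p\mid X'$, we get $X'=0$, and then $Y'\ne0$. ∎

**Remark.** The trace condition can always be met. For any primitive $\gamma$, the elements $\operatorname{Tr}(\gamma^{e})$ and $\operatorname{Tr}(\gamma^{-e})$ sum to $-1$. Their difference is the quadratic Gauss sum modulo $\ell$, computed in $E$, whose square is $-\ell=1$. So the two traces are $0$ and $-1$ in some order, and one of $\gamma,\gamma^{-1}$ satisfies the condition.
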